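# The Hadwiger theorem for convex functions under rigid motions alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuous, rigid motion invariant valuations on coercive convex functions on $\mathbb R^n$, a problem posed by Colesanti, Ludwig and Mussnig. No monotonicity, homogeneity or invariance under adding constants is assumed. Every such valuation is, in a unique way, a function of the minimum plus $n$ Cauchy–Kubota integrals whose densities depend on the value and the slope of the function. We identify the exact regularity class of these densities. As a consequence we obtain an explicit Hadwiger theorem for log-concave functions.

## 1. Introduction

Let $\mathrm{Conv}(\mathbb R^n)$ be the space of proper, lower semicontinuous, coercive convex functions $u:\mathbb R^n\to(-\infty,\infty]$, with the topology of epi-convergence. Let $\mathrm{Conv}_{\rm sc}(\mathbb R^n)$ be the subspace of super-coercive functions, those with $u(x)/|x|\to\infty$. A real functional $Z$ is a *valuation* if
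$$Z(u\vee w)+Z(u\wedge w)=Z(u)+Z(w)$$
whenever all four functions lie in its domain. *Rigid motion invariant* means invariant under translations and $\mathrm{SO}(n)$. In the auxiliary case $n=1$ we also require invariance under $x\mapsto -x$. In the results of this section, $n\ge2$.

### 1.1 Previous results

Colesanti, Ludwig and Mussnig [1] classified the non-negative, continuous, $\mathrm{SL}(n)$ and translation invariant valuations on $\mathrm{Conv}(\mathbb R^n)$. Mussnig [7] treated homogeneous valuations on log-concave functions with the same invariance. In [1] it is stated as an open problem to classify the continuous, *rigid motion* invariant valuations on $\mathrm{Conv}(\mathbb R^n)$.

Cavallina and Colesanti [6], using a different notion of continuity, described the monotone rigid motion invariant valuations that are also simple or homogeneous. The Hessian valuations of [2] provide many further examples.

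The strongest previous result is the Hadwiger theorem on convex functions [3]; other proofs are given in [5, 10]. For $E$ in the Grassmannian $G(n,j)$, let $u_E(x)=\min_{z\in E^\perp}u(x+z)$, $x\in E$, be the projection of $u$. In the form given in [4], the theorem says that the continuous, rigid motion invariant valuations on $\mathrm{Conv}_{\rm sc}(\mathbb R^n)$ *that satisfy $Z(u+c)=Z(u)$ for all $c\in\mathbb R$* are
$$Z(u)=\alpha_0+\sum_{j=1}^n\int_{G(n,j)}\int_{\operatorname{dom}u_E}\alpha_j(|\nabla u_E|)\,dx\,dE,\qquad \alpha_0\in\mathbb R,\quad \alpha_j\in C_c([0,\infty)).\tag{1}$$
Invariant measures on Grassmannians and spheres are always probability measures here.

The additional invariance excludes $\min u$, $\int e^{-u}$, and the quermassintegrals of log-concave functions of [8, 9]. We remove it.

### 1.2 Densities

Let $\mathcal D_0$ be the space of continuous functions $\zeta:\mathbb R\times[0,\infty)\to\mathbb R$ with $\zeta(t,r)=o(r)$ as $r\to\infty$, locally uniformly in $t$. We need a completion of this space, which we describe concretely.

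A *ramp* of length $L\ge 0$ is a convex, strictly increasing, piecewise affine function $v:[0,L]\to\mathbb R$. Let $t_0<\dots<t_m$ be its values at the endpoints and break points, and let $0<r_1\le\dots\le r_m$ be its slopes. Let $F$ be continuous on $\mathbb R\times[0,\infty)$ with $F(0,\cdot)=0$, and let $\zeta=\partial_tF$ in the sense of distributions. Put
$$\langle\zeta,v\rangle=\sum_{i=1}^m\frac{F(t_i,r_i)-F(t_{i-1},r_i)}{r_i},\qquad \|\zeta\|_R=\sup\big\{|\langle\zeta,v\rangle|: v\text{ a ramp},\ L\le1,\ |v|\le R\big\}.$$
For continuous $\zeta$ we simply have $\langle\zeta,v\rangle=\int_0^L\zeta(v,v')\,dx$.

**Definition.** $\mathcal D$ is the space of all such $\zeta=\partial_tF$ for which

1. $F(t,r)=o(r)$ as $r\to\infty$, locally uniformly in $t$;
2. for every $R\geq 1$, $\|\zeta\|_R<\infty$ and $\|\zeta(\cdot+c,\cdot)-\zeta\|_R\to0$ as $c\to0$.

We will see that the seminorms $\|\cdot\|_R$ make $\mathcal D$ a Fréchet space in which $\mathcal D_0$ is dense.

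The space $\mathcal D$ contains distributions that are not measures. For example, $g'(t)\,r\beta(r)\in\mathcal D$ for every continuous $g$ and every $\beta\in C^1_c([0,\infty))$. Indeed, summation by parts bounds its $R$-th seminorm by $C_\beta\max_{[-R,R]}|g|$.

### 1.3 Results

Let $B^n$ be the unit ball and $\kappa_n$ its volume. For $R\ge1$ put
$$\mathcal B^n_R=\{u\in\mathrm{Conv}(\mathbb R^n):\operatorname{dom}u\subset RB^n,\ |u|\le R\text{ on }\operatorname{dom}u\},\qquad \mathcal B^n=\bigcup_R\mathcal B^n_R .$$
Each $\mathcal B^n_R$ is compact. Let $\mathbf V^n$ be the Fréchet space of rigid motion invariant valuations on $\mathcal B^n$ that are continuous on each $\mathcal B^n_R$. Its seminorms are $|Z|_R=\max_{\mathcal B^n_R}|Z|$.

For $\zeta_0\in C(\mathbb R)$ put $V_{0,\zeta_0}(u)=\zeta_0(\min u)$. For $1\le j\le n$, $\zeta\in\mathcal D_0$ and $u\in\mathcal B^n$ put
$$V_{j,\zeta}(u)=\int_{G(n,j)}\int_{\operatorname{dom}u_E}\zeta\big(u_E(x),|\nabla u_E(x)|\big)\,dx\,dE .$$

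**Theorem A.** *For $1\le j\le n$, the map $\zeta\mapsto V_{j,\zeta}$ has a unique continuous extension $\mathcal D\to\mathbf V^n$. The map*
$$\Theta:C(\mathbb R)\times\mathcal D\times\dots\times\mathcal D\to\mathbf V^n,\qquad(\zeta_0,\dots,\zeta_n)\mapsto\sum_{j=0}^nV_{j,\zeta_j},$$
*is an isomorphism of Fréchet spaces.*

For unbounded functions the integrals become improper. Let $I_K$ be $0$ on $K$ and $\infty$ elsewhere, and let $u^T=u+I_{\{u\le T\}}$ be the truncation of $u$ at height $T$.

**Theorem B.** *Let $X$ be $\mathrm{Conv}(\mathbb R^n)$ or $\mathrm{Conv}_{\rm sc}(\mathbb R^n)$. A functional $Z:X\to\mathbb R$ is a continuous, rigid motion invariant valuation if and only if there are $\zeta_0\in C(\mathbb R)$ and $\zeta_1,\dots,\zeta_n\in\mathcal D$ such that*
$$Z(u)=\zeta_0(\min u)+\lim_{T\to\infty}\sum_{j=1}^nV_{j,\zeta_j}(u^T),\tag{2}$$
*uniformly on compact subsets of $X$. The $\zeta_j$ are uniquely determined by the values of $Z$ on radial functions. In particular, $Z$ is $\mathrm O(n)$ invariant.*

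The convergence in (2) takes the place of the moment condition in [1]. To test it, let $m_k(\zeta,\delta)$ be the supremum of $|\langle\zeta,v\rangle|$ over all ramps with values in $[2^k,2^{k+1}]$ and slopes at least $\delta$.

**Theorem C.** *For the limit in (2) to exist uniformly on compact subsets of $\mathrm{Conv}(\mathbb R^n)$, it is sufficient that*
$$\sum_{k\ge0}2^{k(j-1)}m_k(\zeta_j,\delta)<\infty\qquad\text{for all }1\le j\le n\text{ and }\delta>0,$$
*and it is necessary that the terms of these series tend to $0$.*

For general densities we do not reduce the convergence in (2) to a single closed-form condition. Conditional convergence does occur, and no criterion in terms of the numbers $m_k$ can close the gap in Theorem C (see the end of Section 8). For homogeneous valuations on log-concave functions the answer is entirely explicit.

Let $\mathrm{LC}(\mathbb R^n)=\{e^{-u}:u\in\mathrm{Conv}(\mathbb R^n)\}$, with the induced topology, and write $f_E(x)=\max_{z\in E^\perp}f(x+z)$.

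**Theorem D (Hadwiger theorem for log-concave functions).** *Let $q>0$. A functional $Z:\mathrm{LC}(\mathbb R^n)\to\mathbb R$ is a continuous, rigid motion invariant valuation with $Z(sf)=s^qZ(f)$ for all $s>0$ if and only if*
$$Z(f)=\alpha_0\,(\max f)^q+\sum_{j=1}^n\int_{G(n,j)}\int_{\{f_E>0\}}f_E^{\,q}\;\alpha_j\!\left(\frac{|\nabla f_E|}{f_E}\right)dx\,dE$$
*with $\alpha_0\in\mathbb R$ and continuous $\alpha_j:[0,\infty)\to\mathbb R$ satisfying $\alpha_j(r)=o(r)$ as $r\to\infty$. The $\alpha_j$ are unique. For $q\le0$ only the first term occurs.*

**Corollary E.**

(a) *Every continuous, rigid motion invariant valuation on $\mathrm{Conv}(\mathbb R^n)$ is a limit, uniformly on compact sets, of valuations (2) with smooth, compactly supported $\zeta_0,\dots,\zeta_n$.*

(b) *The real-valued, continuous, $\mathrm{SL}(n)$ and translation invariant valuations on $\mathrm{Conv}(\mathbb R^n)$ are exactly*
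$$\zeta_0(\min u)+\lim_{T\to\infty}\int_{\{u\le T\}}\zeta(u)\,dx,$$
*where $\zeta_0,\zeta\in C(\mathbb R)$ and the improper integral $\int_0^\infty t^{n-1}\zeta(t)\,dt$ converges.*

(c) *Every continuous, rigid motion invariant valuation on $\mathrm{Conv}_{\rm sc}(\mathbb R^n)$ with $Z(u+c)=Z(u)$ has the form (1).*

Part (b) removes the non-negativity assumption from the theorem of [1]. Part (c) recovers the classification of [3, 4], which is not used in our proofs.

There are two main new steps. Lemma 2 writes $\int\zeta(u,|\nabla u|)\,dx$ as a mixture of one-dimensional integrals. This is why one space $\mathcal D$ works in all dimensions and degrees. Proposition 7 classifies simple valuations. It reduces them to the plane, where averaging over heights restores the missing invariance without losing information. The passage from simple to general valuations, by smoothing and inverting an Abel transform, follows the strategy of [5].

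## 2. Preliminaries

We use standard facts from [13, 14]. The space of convex bodies in $\mathbb R^n$ is $\mathcal K^n$. Valuations are given the value $0$ at the empty set and at the function $\equiv\infty$. By [1, Lemma 12], $\zeta_0(\min u)$ is a continuous valuation on $\mathrm{Conv}(\mathbb R^n)$.

**Convergence.** Epi-convergence is metrizable. We have $u_k\to u$ in $\mathrm{Conv}(\mathbb R^n)$ if and only if $\{u_k\le t\}\to\{u\le t\}$ for every $t\ne\min u$ ([1, Lemma 5] and [13, Ch. 7]). Hence, if $u_k\to u$, then
$$u_k^T\to u^T\quad(T>\min u),\qquad\qquad u_k^{T_k}\to u\quad(T_k\to\infty).\tag{3}$$
For $A\ge1$, the set
$$\mathcal C_A=\{u\in\mathrm{Conv}(\mathbb R^n):\min u\le A,\ u(x)\ge|x|/A-A\text{ for all }x\}$$
is compact, by the compactness theorem for epi-convergence [13, Ch. 7]. Every convergent sequence lies in some $\mathcal C_A$ [1, Lemma 8], and hence so does every compact set.

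**Bodies and functions.** As in [12], for $K\in\mathcal K^{n+1}$ let $\lfloor K\rfloor(x)=\inf\{t:(x,t)\in K\}$. This defines a continuous map from the bodies in $RB^n\times[-R,R]$ onto $\mathcal B^n_R$, so $\mathcal B^n_R$ is compact. If $K\cup L$ is convex, then
$$\lfloor K\cup L\rfloor=\lfloor K\rfloor\wedge\lfloor L\rfloor,\qquad\lfloor K\cap L\rfloor=\lfloor K\rfloor\vee\lfloor L\rfloor .$$
We call $\lfloor P\rfloor$ *polyhedral* if $P$ is a polytope. Polyhedral functions are dense in $\mathcal B^n_R$.

The maps $u\mapsto u^T$ and $u\mapsto u_E$ commute with $\vee$ and $\wedge$ on pairs whose minimum is convex, and $u\mapsto u_E$ is continuous. Both facts are seen from the sublevel sets.

**Simple valuations.** A valuation on $\mathcal B^n$ is *simple* if it vanishes whenever $\dim\operatorname{dom}u<n$, and similarly for bodies. A simple valuation on polytopes respects every linear relation between their characteristic functions that holds almost everywhere. To see this, cut along all facet hyperplanes. In the same way, a simple $Z\in\mathbf V^n$ is additive over the affine pieces of a polyhedral function. By density, it is determined by the values $Z(\ell+I_P)$, where $P$ is a polytope and $\ell$ is a non-constant affine function.

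**Mollification.** A ramp of length at most $1$ with $|v|\le R$ has $\int(1+v')\,dx\le1+2R$. So for $\zeta\in\mathcal D_0$,
$$\|\zeta\|_R\le(1+2R)\sup_{|t|\le R,\ r\ge0}\frac{|\zeta(t,r)|}{1+r}.\tag{4}$$
It follows that $\mathcal D_0\subset\mathcal D$. Also, $C_c^\infty(\mathbb R\times[0,\infty))$ is dense in $\mathcal D_0$ for the weighted seminorms on the right of (4).

Let $\varphi_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$. For $\zeta=\partial_tF\in\mathcal D$ put
$$\zeta^\varepsilon(t,r)=-\int F(t+c,r)\,\varphi_\varepsilon'(c)\,dc .$$
Then $\zeta^\varepsilon\in\mathcal D_0$ and $\langle\zeta^\varepsilon,v\rangle=\int\langle\zeta,v+c\rangle\varphi_\varepsilon(c)\,dc$. Condition 2 of the definition gives $\zeta^\varepsilon\to\zeta$ in $\mathcal D$. Thus $\mathcal D_0$ and $C_c^\infty$ are dense in $\mathcal D$.

## 3. Construction of the valuations

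For $j\ge1$, $\zeta\in\mathcal D_0$ and $u\in\mathcal B^j$, put
$$W_\zeta(u)=\int_{\operatorname{dom}u}\zeta(u,|\nabla u|)\,dx .$$

**Lemma 1.** *$W_\zeta$ is a simple, $\mathrm O(j)$ invariant element of $\mathbf V^j$.*

*Proof.* Simplicity and invariance are clear. The valuation property holds because $\nabla u=\nabla w$ almost everywhere on $\{u=w<\infty\}$.

Let $u_k\to u$ in $\mathcal B^j_R$. The domains converge, and $u_k\to u$ and $\nabla u_k\to\nabla u$ almost everywhere in the interior of $\operatorname{dom}u$. For bounded $\zeta$, dominated convergence gives $W_\zeta(u_k)\to W_\zeta(u)$.

By the coarea formula, $\int_{\operatorname{dom}u}|\nabla u|\,dx\le2j\kappa_jR^j$ on $\mathcal B^j_R$. The general case therefore follows by approximating $\zeta$ in the weighted seminorm of (4). ∎

**Lemma 2 (rearrangement).** *Let $u\in\mathcal B^j$ be polyhedral with $j$-dimensional domain. Let $\min u\le a<b$, and let $S$ be the surface area of $\{u\le b\}$. There are ramps $v_\lambda$, $0<\lambda<S$, with values in $[a,b]$, whose slopes are values of $|\nabla u|$ on $\{a<u<b\}$, such that*
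$$W_\zeta(u^b)-W_\zeta(u^a)=\int_0^S\langle\zeta,v_\lambda\rangle\,d\lambda\qquad\text{for all }\zeta\in\mathcal D_0 .\tag{5}$$

*Proof.* For $t>\min u$, the set $K_t=\{u\le t\}$ is a $j$-dimensional polytope. Its support function $h(t,\theta)$ is concave and non-decreasing in $t$. Let $p(t,\theta)\ge0$ be the right derivative in $t$. The *speed* of a facet of $K_t$ with outer unit normal $\theta$ is $p(t,\theta)$. Let $\nu_t$ be the measure on $[0,\infty)$ that places the area of each facet at its speed. For $j=1$, the facets are the two endpoints, each of area $1$.

We claim that
$$\nu_s([0,c])\le\nu_t([0,c])\qquad(\min u<s<t,\ c\ge0).\tag{6}$$
Let $x$ lie in a facet of $K_s$ with normal $\theta$ and speed at most $c$. The ray from $x$ in direction $\theta$ leaves $K_t$ at a point $y=x+d\theta$. By concavity,
$$d\le h(t,\theta)-h(s,\theta)\le c(t-s).$$
If $\eta$ is the normal of a facet of $K_t$ containing $y$, then $h(t,\eta)=y\cdot\eta\le h(s,\eta)+d$. By concavity again, $p(t,\eta)\le d/(t-s)\le c$. The nearest-point map onto $K_s$ is $1$-Lipschitz and sends $y$ to $x$. Since it does not increase area, (6) follows.

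Suppose that $t$ is not the height of a vertex of $\operatorname{epi}u$. A facet of $K_t$ then either lies in the boundary of $\operatorname{dom}u$ and has speed $0$, or is a level set of an affine piece of $u$ and has speed $1/|\nabla u|$. Put $f(t,p)=p\,\zeta(t,1/p)$ and $f(t,0)=0$. The coarea formula gives
$$W_\zeta(u^b)-W_\zeta(u^a)=\int_a^b\!\int f(t,p)\,d\nu_t(p)\,dt=\int_a^b\!\int_0^{S(t)}f(t,p_\lambda(t))\,d\lambda\,dt .$$
Here $S(t)$ is the surface area of $K_t$, and $p_\lambda(t)=\inf\{c\ge0:\nu_t([0,c])>\lambda\}$ is the quantile function of $\nu_t$.

Fix $\lambda<S$. The heights $t\in(a,b)$ with $S(t)>\lambda$ form an interval $(t_\lambda,b)$. On this interval $p_\lambda$ is non-increasing by (6). Apart from finitely many $t$, its values are $0$ or reciprocals of the finitely many values of $|\nabla u|$ on $\{a<u<b\}$.

Let $v_\lambda$ start at height $t_\lambda$ and have slope $1/p_\lambda(t)$ at height $t$, for as long as $t<b$ and $p_\lambda(t)>0$. This is a ramp, possibly of length $0$, and
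$$\langle\zeta,v_\lambda\rangle=\int_{t_\lambda}^bf(t,p_\lambda(t))\,dt .$$
Fubini's theorem gives (5). ∎

**Proposition 3.** *For $\zeta\in\mathcal D_0$ and $u\in\mathcal B^j_R$,*
$$|W_\zeta(u)|\le(\kappa_jR^j+j\kappa_jR^{j-1})\,\|\zeta\|_R .$$

*Proof.* By Lemma 1 we may assume that $u$ is polyhedral, has $j$-dimensional domain, and satisfies $a:=\min u<R$. Apply Lemma 2 with $b=R$, and let $L_\lambda$ be the length of $v_\lambda$. The choice $\zeta=1$ in (5) shows that $\int_0^SL_\lambda\,d\lambda$ is the volume of $\{a<u\le R\}$.

Cutting $v_\lambda$ into pieces of length at most $1$ gives $|\langle\zeta,v_\lambda\rangle|\le(1+L_\lambda)\|\zeta\|_R$. Ramps of small slope show that $|\zeta(a,0)|\le\|\zeta\|_R$, which bounds the integrand on $\{u=a\}$. Hence
$$|W_\zeta(u)|\le(\operatorname{vol}(\operatorname{dom}u)+S)\,\|\zeta\|_R .\qquad∎$$

Thus $\zeta\mapsto W_\zeta$ extends uniquely to a continuous linear map $\mathcal D\to\mathbf V^j$. The extended valuations are simple and $\mathrm O(j)$ invariant. By the bound on $\langle\zeta,v_\lambda\rangle$ just used, (5) remains true for $\zeta\in\mathcal D$.

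Identifying each $E\in G(n,j)$ isometrically with $\mathbb R^j$, we obtain
$$V_{j,\zeta}(u)=\int_{G(n,j)}W_\zeta(u_E)\,dE,\qquad\zeta\in\mathcal D .$$
By Section 2 and dominated convergence, $V_{j,\zeta}\in\mathbf V^n$. Moreover $|V_{j,\zeta}|_R\le C_{j,R}\|\zeta\|_R$. This proves the first assertion of Theorem A and the continuity of $\Theta$.

The identities
$$W_\zeta(u+c)=W_{\zeta(\cdot+c,\cdot)}(u),\qquad\int W_\zeta(u+c)\,\varphi_\varepsilon(c)\,dc=W_{\zeta^\varepsilon}(u)\tag{7}$$
extend from $\mathcal D_0$ to $\mathcal D$ by continuity.

## 4. Three lemmas in one variable

**Lemma 4.** *The map $\zeta\mapsto W_\zeta$ is a topological isomorphism from $\mathcal D$ onto the closed subspace of simple valuations in $\mathbf V^1$. In particular, $\mathcal D$ is a Fréchet space. If $\partial_tF\in\mathcal D$, then $F(\cdot,0)$ is continuously differentiable.*

*Proof.* Extend ramps by $\infty$. Then $W_\zeta(v)=\langle\zeta,v\rangle$, so $\|\zeta\|_R\le|W_\zeta|_R\le C_R\|\zeta\|_R$. The values $\langle\zeta,v\rangle$ determine $F$, so the map is injective.

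Let $\mu\in\mathbf V^1$ be simple. By additivity, for $r>0$ there is a unique function $F(\cdot,r)$ with $F(0,r)=0$ and
$$F(t,r)-F(s,r)=r\,\mu\big(s+rx+I_{[0,(t-s)/r]}\big)\qquad(s\le t).$$
It is jointly continuous for $r>0$.

The function $g(c,r)=\mu(c+rx+I_{[0,1]})$ is continuous on $\mathbb R\times[0,\infty)$. Divide the interval between $0$ and $t$ into intervals $[c,c+r]$ and one shorter remainder. Each full interval contributes $\pm r\,g(c,r)$ to $F(t,r)$, according to the sign of $t$. The remainder contributes $O(r)$, since $\mu$ is bounded on each $\mathcal B^1_R$. Hence
$$F(t,r)\to F(t,0):=\int_0^tg(c,0)\,dc\qquad(r\to0),$$
locally uniformly in $t$.

As $r\to\infty$, the domains in the definition of $F$ shrink to a point. Since $\mu$ is simple and $\mathcal B^1_R$ is compact, $F(t,r)/r\to0$ locally uniformly.

Put $\zeta=\partial_tF$. Then $\langle\zeta,v\rangle=\mu(v)$ for all ramps. Condition 2 in the definition of $\mathcal D$ follows from the boundedness and uniform continuity of $\mu$ on $\mathcal B^1_{R+1}$. Thus $\zeta\in\mathcal D$. The valuations $\mu$ and $W_\zeta$ agree on increasing affine pieces, and by reflection on decreasing ones. So they are equal. ∎

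Next we evaluate $Z=\sum_jV_{j,\zeta_j}$ on radial functions. For a ramp $v$ of length $L$, put
$$\langle\zeta,v\rangle_0=\langle\zeta,v\rangle,\qquad\langle\zeta,v\rangle_i=\int_0^Li\,s^{i-1}\langle\zeta,v|_{[s,L]}\rangle\,ds\quad(i\ge1),$$
where the restriction is translated to start at $0$. For continuous $\zeta$ this equals $\int_0^Ls^i\zeta(v,v')\,ds$.

Let $\rho\ge0$. Let $u\in\mathcal B^n$ be radial, with domain $(\rho+L)B^n$ and $u(x)=v(|x|-\rho)$ for $\rho\le|x|\le\rho+L$. Then $u_E=u|_E$, and polar coordinates give
$$Z(u)-Z(u^{v(0)})=\sum_{j=1}^nj\kappa_j\sum_{i=0}^{j-1}\binom{j-1}{i}\rho^{\,j-1-i}\langle\zeta_j,v\rangle_i .\tag{8}$$
This holds first for $\zeta_j\in\mathcal D_0$, and then by continuity for $\zeta_j\in\mathcal D$.

**Lemma 5.** *The $\zeta_j$ are determined by the values of $Z=\Theta(\zeta_0,\dots,\zeta_n)$ on radial functions. The map $\Theta$ is a topological embedding with closed range.*

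*Proof.* First, $\zeta_0(t)=Z(t+I_{\{0\}})$. Now apply (8) to $u(x)=v((|x|-\rho)_+)$. The right side is a polynomial in $\rho$ of degree at most $n-1$, and the coefficient of $\rho^{n-1}$ is $n\kappa_n\langle\zeta_n,v\rangle$. Interpolation at $\rho=0,\dots,n-1$ determines $\zeta_n$ and gives
$$\|\zeta_n\|_R\le C_n|Z|_{R+n}.$$
Subtract $V_{n,\zeta_n}$, use Proposition 3, and repeat. This determines every $\zeta_j$ and bounds each of its seminorms by a multiple of a seminorm of $Z$. The domain of $\Theta$ is complete, so the range is closed. ∎

The third lemma is a form of the classical Abel inversion.

**Lemma 6.** *For each $d\ge1$ there are a probability measure $\tau$ on $(0,1]$ and a polynomial $Q$ with the following property. If $g\in C^\infty(0,\infty)$ and all $(p\partial_p)^ig$, $i\geq 0$, are bounded near $0$, then*
$$f(p)=\int\big(Q(p\partial_p)g\big)(sp)\,d\tau(s)\qquad\text{satisfies}\qquad\int_{S^{d-1}}f(|\theta_1|p)\,d\theta=g(p).$$

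*Proof.* For $d=1$ take $\tau=\delta_1$ and $Q=1$. Let $d\ge2$. The variable $\theta_1^2$ has the law $\mathrm{Beta}(\frac12,\frac{d-1}2)$. Let $\tau$ be the law of an independent variable $s>0$ with $s^2\sim\mathrm{Beta}(\frac d2,\frac{d-1}2)$.

The product of independent $\mathrm{Beta}(a,b)$ and $\mathrm{Beta}(a+b,c)$ variables has the law $\mathrm{Beta}(a,b+c)$, as one checks on moments. Hence $s^2\theta_1^2\sim\mathrm{Beta}(\frac12,d-1)$. By the same rule, $s|\theta_1|$ is distributed as a product of independent variables with densities $(2i+1)y^{2i}$ on $(0,1)$, for $0\le i\le d-2$. Finally,
$$\int_0^1(2i+1)y^{2i}\Big(g+\frac{p\partial_pg}{2i+1}\Big)(yp)\,dy=\int_0^1\partial_y\big(y^{2i+1}g(yp)\big)\,dy=g(p).$$
So $Q(X)=\prod_{i=0}^{d-2}\big(1+X/(2i+1)\big)$ has the required property. ∎

## 5. Simple valuations

**Proposition 7.** *For $n\ge1$, every simple $Z\in\mathbf V^n$ equals $W_\zeta$ for some $\zeta\in\mathcal D$.*

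*Proof.* The case $n=1$ is Lemma 4. Let $n\ge2$, and write $(v\times K)(x,y)=v(x)+I_K(y)$.

The valuation $v\mapsto Z(v\times[0,1]^{n-1})$ is a simple element of $\mathbf V^1$. Its reflection invariance comes from the rotation by $\pi$ in the $x_1x_2$-plane. By Lemma 4 it equals $W_\zeta$ for some $\zeta\in\mathcal D$. Since $W_\zeta(v\times[0,1]^{n-1})=W_\zeta(v)$, we may subtract $W_\zeta$ and assume that
$$Z(v\times[0,1]^{n-1})=0\qquad\text{for all }v\in\mathcal B^1.\tag{9}$$
We prove by induction on $n\ge 2$ that a simple $Z\in\mathbf V^n$ satisfying (9) is zero. Steps 1–3 treat $n=2$.

**Step 1: right triangles.** The function $\lambda\mapsto Z(v\times[0,\lambda])$ is additive and continuous. So (9) gives $Z(v\times J)=0$ for every compact interval $J$.

After a rigid motion, a non-constant affine function has the form $\ell(x)=rx_1$ with $r>0$. The simple valuation $P\mapsto Z(\ell+I_P)$ is invariant under translations in the $x_2$-direction and vanishes on axis-parallel rectangles. For $\sigma\ne0$ and $s\le t$, let
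$$\Delta(s,t)=\operatorname{conv}\{(s/r,0),\ (t/r,0),\ (t/r,\sigma(t-s))\}.$$
If $s<s'<t$, then $\Delta(s,t)$ dissects into $\Delta(s,s')$, a rectangle, and an $x_2$-translate of $\Delta(s',t)$. Hence there is a continuous function $g=g_{r,\sigma}$ with
$$Z(\ell+I_{\Delta(s,t)})=g(t)-g(s).\tag{10}$$

Every polygon is a signed sum of the trapezoids between its edges and a line $x_2=\text{const}$ below it. It is therefore a signed sum of axis-parallel rectangles and $x_2$-translates of triangles $\Delta(s,t)$, for various $\sigma$. So it suffices to prove that every $g_{r,\sigma}$ is constant.

**Step 2: averaging over heights.** Fix $a<b$ and define
$$\bar Z(u)=\int_{\mathbb R}\Big(Z\big((u+c)^b\big)-Z\big((u+c)^a\big)\Big)\,dc .$$
For $u\in\mathcal B^2_R$, the integrand vanishes unless $a-R\le c\le b+R$, and it is bounded uniformly in $u$. If $u_k\to u$ in $\mathcal B^2_R$, then by (3) the integrands converge for all but two values of $c$. Thus $\bar Z$ is a simple element of $\mathbf V^2$. It satisfies (9), and it is invariant under adding constants.

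The function $\ell+c+I_{\Delta(s,t)}$ is a translate of $\ell+I_{\Delta(s+c,t+c)}$. By (10), the integrand for $u=\ell+I_{\Delta(s,t)}$ is therefore $\tilde g(t+c)-\tilde g(s+c)$, where
$$\tilde g(y)=g(\min\{y,b\})-g(\min\{y,a\}).$$
Since $\tilde g=0$ on $(-\infty,a]$ and $\tilde g=g(b)-g(a)$ on $[b,\infty)$, we obtain
$$\bar Z(\ell+I_{\Delta(s,t)})=(t-s)\,\big(g(b)-g(a)\big).\tag{11}$$

Put $\Phi(K)=\bar Z(\lfloor K\rfloor)$ for $K\in\mathcal K^3$. This is a continuous, translation invariant valuation. It is invariant under rotations about the vertical axis, and it vanishes on bodies contained in vertical planes.

Moreover, $\Phi$ is homogeneous of degree $1$. Indeed, let $K$ be a three-dimensional polytope with no horizontal facet. By Step 1 applied to $\bar Z$, the value $\Phi(K)$ is a signed sum of terms (11). Dilating $K$ by $\lambda>0$ multiplies each $t-s$ by $\lambda$ and leaves $r$ and $\sigma$ unchanged. Such polytopes are dense in $\mathcal K^3$.

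**Step 3: $\Phi=0$.** More general uniqueness theorems for such zonal valuations appear in [11]; we give a direct argument. A continuous, translation invariant valuation that is homogeneous of degree $1$ is Minkowski additive [14, §6.3]. Hence $\Phi(K)=\Phi(\bar K)$, where the support function of $\bar K$ is the average of $h_K$ over the rotations about the vertical axis.

By density we may assume that $h_K$ is smooth away from $0$. The function $H(p,z)=h_{\bar K}(p,0,z)$ is then smooth away from $0$, positively $1$-homogeneous, and even in $p$. Take $Q,\tau$ from Lemma 6 with $d=2$. The function $\tilde H=Q(p\partial_p)H$ has the same three properties, so $\tilde H+C|\cdot|$ is convex for large $C$. Therefore
$$h_M(p,z)=\int(\tilde H+C|\cdot|)(sp,z)\,d\tau(s),\qquad h_N(p,z)=\int C\,|(sp,z)|\,d\tau(s)$$
are support functions of bodies $M,N$ in the vertical plane $\{x_2=0\}$.

Lemma 6, applied for each fixed $z$, says that $h_{\bar M}-h_{\bar N}=h_{\bar K}$. Consequently
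$$\Phi(K)=\Phi(\bar M)-\Phi(\bar N)=\Phi(M)-\Phi(N)=0 .$$
So $\bar Z=0$, and (11) gives $g(a)=g(b)$. Since $a<b$ were arbitrary, the case $n=2$ is proved.

**Step 4: induction.** Let $n\ge3$. The valuation $w\mapsto Z(w\times[0,1]^{n-2})$ is a simple element of $\mathbf V^2$ satisfying (9), so it vanishes.

Fix $r>0$ and put $\psi(K)=Z(rx_n+I_K)$ for $K\in\mathcal K^n$. This is a continuous simple valuation, invariant under rigid motions of the first $n-1$ coordinates. By the preceding paragraph and the rotation invariance of $Z$,
$$\psi\big(\{x:(x_1,x_n)\in M,\ 0\le x_2,\dots,x_{n-1}\le1\}\big)=0\qquad\text{for all }M\in\mathcal K^2.\tag{12}$$

For $T\in\mathbb R$, define
$$Y(w)=\psi\big(\operatorname{epi}w\cap\{x_n\le T\}\big),\qquad w\in\mathcal B^{n-1}.$$
This is a simple, rigid motion invariant valuation. To check continuity, let $w_k\to w$ in $\mathcal B^{n-1}_R$. If $\min w<T$, the corresponding bodies converge. If $\min w>T$, they are eventually empty. If $\min w=T$, every limit point of these bodies lies in $\{x_n=T\}$, so $Y(w_k)\to0=Y(w)$.

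By (12), $Y$ satisfies (9) in dimension $n-1$. Hence $Y=0$ by induction.

A full-dimensional polytope $P\subset\{x_n<T\}$ is a signed sum of the regions lying vertically between its non-vertical facets and $\{x_n=T\}$. Each region has the form $\operatorname{epi}w\cap\{x_n\le T\}$. Thus $\psi(P)=0$ for every polytope $P$. By rigid motion invariance, $Z(\ell+I_P)=0$ for every non-constant affine $\ell$, and so $Z=0$. ∎

## 6. Proof of Theorem A

We regard $\mathcal B^j$ as the set of functions in $\mathcal B^n$ with domain in $\mathbb R^j=\operatorname{span}(e_1,\dots,e_j)$. Clearly $V_{j,\zeta}(u)=0$ when $\dim\operatorname{dom}u<j$.

**Lemma 8.** *Let $1\le j\le n$ and $\zeta\in\mathcal D_0$. On $\mathcal B^j$ we have $V_{j,\zeta}=W_\eta$, where*
$$\eta(t,r)=\gamma\int_{S^{n-j}}|\theta_1|\,\zeta\big(t,r/|\theta_1|\big)\,d\theta\tag{13}$$
*and $\gamma>0$ depends only on $n$ and $j$.*

*Proof.* We first note that
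$$\int s\,\zeta(t,r/s)\,d\tau(s)\in\mathcal D_0\quad\text{for every probability measure }\tau\text{ on }(0,1].\tag{14}$$
Indeed, for $|t|\le R$ and each $\varepsilon>0$ we have $|\zeta(t,r)|\le C_\varepsilon+\varepsilon r$, and the same bound holds for $s\,\zeta(t,r/s)$. In particular $\eta\in\mathcal D_0$.

Both valuations are simple on $\mathcal B^j$ and $\mathrm O(j)$ invariant. So it suffices to compare them at $u=rx_1+I_P$, where $P\subset\mathbb R^j$ is a polytope.

Let $U=\{e_2,\dots,e_j\}^\perp$, which has dimension $n-j+1$. For almost every $E$, the orthogonal projection $\pi_E$ is injective on $\mathbb R^j$. Then $E\cap U$ is spanned by a unit vector $\theta$, which is orthogonal to $\pi_Ee_2,\dots,\pi_Ee_j$. For $x\in\mathbb R^j$ we have $\pi_Ex\cdot\theta=x_1\theta_1$. Hence $|\nabla u_E|=r/|\theta_1|$, and $\pi_E|_{\mathbb R^j}$ has Jacobian $J(E)|\theta_1|$, where
$$J(E)=|\pi_Ee_2\wedge\dots\wedge\pi_Ee_j|\qquad(J=1\text{ if }j=1).$$
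It follows that
$$V_{j,\zeta}(u)=\int_P\int_{G(n,j)}J(E)\,|\theta_1|\,\zeta\big(rx_1,r/|\theta_1|\big)\,dE\,dx .$$
The measure $J(E)\,dE$ is invariant under $\mathrm O(U)$. Under this measure, the line $E\cap U$ is therefore uniformly distributed in $U$. This gives (13) with $\gamma=\int J(E)\,dE$. ∎

By Lemma 5, it remains to prove that $\Theta$ is onto. Let $\mathbf F_j$ consist of those $Z\in\mathbf V^n$ that vanish whenever $\dim\operatorname{dom}u<j$. Then $\mathbf F_{n+1}=0$ and $\mathbf F_0=\mathbf V^n$. We show by downward induction that $\mathbf F_j\subset\operatorname{im}\Theta$.

Let $1\le j\le n$ and $Z\in\mathbf F_j$. The restriction of $Z$ to $\mathcal B^j$ is a simple element of $\mathbf V^j$; for $j=1$ this uses $n\ge2$. By Proposition 7 it equals $W_\xi$ for some $\xi\in\mathcal D$. Define
$$Z_\varepsilon(u)=\iint Z\big(u(e^{-y}\,\cdot)+c\big)\,\varphi_\varepsilon(c)\,\varphi_\varepsilon(y)\,dc\,dy .$$
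Then $Z_\varepsilon\in\mathbf F_j$, and $Z_\varepsilon\to Z$ in $\mathbf V^n$ by uniform continuity on compact sets. By (7) and a change of variables, $Z_\varepsilon=W_\eta$ on $\mathcal B^j$, where
$$\eta(t,r)=\int e^{jy}\,\xi^\varepsilon(t,e^{-y}r)\,\varphi_\varepsilon(y)\,dy .$$
This is a convolution in $\log r$ with a smooth, compactly supported kernel. Derivatives $r\partial_r$ can be moved onto the kernel, so $(r\partial_r)^i\eta\in\mathcal D_0$ for all $i$.

Take $Q,\tau$ from Lemma 6 with $d=n-j+1$, and put
$$\zeta(t,r)=\gamma^{-1}\int s\,\big(Q(1-r\partial_r)\eta\big)(t,r/s)\,d\tau(s).$$
Then $\zeta\in\mathcal D_0$ by (14). Under the substitution $g(p)=p\,\eta(t,1/p)$, the operator $p\partial_p$ corresponds to $1-r\partial_r$. So Lemma 6 applies to $g$, with $f(p)=\gamma\,p\,\zeta(t,1/p)$, and shows that (13) holds.

By Lemma 8, $Z_\varepsilon-V_{j,\zeta}$ vanishes on $\mathcal B^j$. By invariance it lies in $\mathbf F_{j+1}$. The induction hypothesis gives $Z_\varepsilon\in\operatorname{im}\Theta$. Since the range is closed, $Z\in\operatorname{im}\Theta$.

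Finally, let $Z\in\mathbf F_0$ and put $\zeta_0(t)=Z(t+I_{\{0\}})$. Then $Z-V_{0,\zeta_0}\in\mathbf F_1$. This completes the proof. ∎

## 7. Unbounded functions

**Proof of Theorem B.** Let $Z$ be a continuous, rigid motion invariant valuation on $X$. Its restriction to $\mathcal B^n\subset X$ equals $\sum_jV_{j,\zeta_j}$ by Theorem A. If $u_k\to u$ in $X$ and $T_k\to\infty$, then $Z(u_k^{T_k})-Z(u_k)\to0$ by (3). Hence $Z(u^T)\to Z(u)$ uniformly on compact sets, which is (2). Uniqueness follows from Lemma 5.

Conversely, suppose that (2) holds uniformly on compact sets. Then $Z$ is a pointwise limit of invariant valuations, so it is an invariant valuation. Let $u_k\to u$ in $X$. The set $\{u_k\}\cup\{u\}$ is compact and lies in some $\mathcal C_A$. For fixed $T>A$, we have $u_k^T\to u^T$ within one $\mathcal B^n_R$, so $V_{j,\zeta_j}(u_k^T)\to V_{j,\zeta_j}(u^T)$. Uniform convergence now gives $Z(u_k)\to Z(u)$. ∎

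**Proof of Theorem C.** *Sufficiency.* Let $w$ belong to the set $\mathcal C_A$ in dimension $j$. Then $\{w\le t\}\subset A(t+A)B^j$. Suppose that $w$ is differentiable at $x$ and $w(x)=t\ge2A$. Comparison with a minimum point gives
$$|\nabla w(x)|\ge\frac{t-A}{2A(t+A)}\ge\frac1{6A}=:\delta .$$
For $2A\le2^k\le a<b\le2^{k+1}$ and polyhedral $w$, formula (5) therefore yields
$$|W_\zeta(w^b)-W_\zeta(w^a)|\le C_{A,j}\,2^{k(j-1)}\,m_k(\zeta,\delta)\qquad(\zeta\in\mathcal D).\tag{15}$$

For general $w$, approximate $\operatorname{epi}w\cap\{t\le b\}$ by inscribed polytopes containing one of its lowest points. The resulting polyhedral functions lie in $\mathcal C_A$, and (15) passes to the limit by (3).

If $u\in\mathcal C_A$, then every projection $u_E$ lies in the corresponding set $\mathcal C_A$. Integrating (15) over $E$ and summing over $k$ proves uniform convergence on $\mathcal C_A$.

*Necessity.* Let $Z$ be given by (2), uniformly on compact sets. Fix $\delta>0$ and put $T=2^k$. Let $v$ be a ramp with values in $[T,2T]$ and slopes at least $\delta$. Its length is at most $T/\delta$. For $\rho=2lT/\delta$ with $l\in\{1,\dots,n\}$, define
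$$u(x)=v(0)|x|/\rho\quad(|x|\le\rho),\qquad u(x)=v(|x|-\rho)\quad(|x|\ge\rho).$$
This function is convex because $v(0)/\rho\le\delta$. It satisfies $u(0)=0$ and $u(x)\ge\delta|x|/(2n)$. So all these functions lie in one $\mathcal C_A$, independent of $k$, $v$ and $l$.

It follows that the left side of (8) tends to $0$ as $k\to\infty$, uniformly in $v$ and $l$. By interpolation, the coefficient of $\rho^{j-1}$ in (8) satisfies
$$\sum_{i=j}^ni\kappa_i\binom{i-1}{j-1}\langle\zeta_i,v\rangle_{i-j}=o(T^{1-j}),$$
uniformly in $v$. Also $|\langle\zeta_i,v\rangle_{i-j}|\le(T/\delta)^{i-j}m_k(\zeta_i,\delta)$. Downward induction on $j$ gives $m_k(\zeta_j,\delta)=o(T^{1-j})$. ∎

## 8. Consequences

**Proof of Theorem D.** Apply Theorem B to $u\mapsto Z(e^{-u})$. Homogeneity, (7) and uniqueness give $\zeta_0(t)=\alpha_0e^{-qt}$ and
$$\zeta_j(\cdot+c,\cdot)=e^{-qc}\zeta_j\qquad(1\le j\le n).$$
So $\zeta_j^\varepsilon$ is a positive multiple of $\zeta_j$, and therefore $\zeta_j\in\mathcal D_0$. Thus $\zeta_j(t,r)=e^{-qt}\alpha_j(r)$, with a unique continuous $\alpha_j(r)=o(r)$.

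If $q\le0$, a ramp of constant slope $r>0$ shows that $m_k(\zeta_j,r)\ge2^k|\alpha_j(r)|/r$. Theorem C then forces $\alpha_j=0$.

If $q>0$, then for any continuous $\alpha(r)=o(r)$,
$$m_k(e^{-qt}\alpha,\delta)\le C_\alpha\,(1+1/\delta)\,2^k\,e^{-q2^k}.$$
By Theorems B and C, every choice of the $\alpha_j$ therefore gives a continuous invariant valuation. The same estimate for $|\alpha_j|$ shows that the integrals converge absolutely. Substituting $f=e^{-u}$ gives the stated formula, which is homogeneous of degree $q$. ∎

**Proof of Corollary E.** (a) Fix $A$ and $\varepsilon>0$. Choose $T>A$ such that $|Z(u)-Z(u^s)|<\varepsilon$ for all $u\in\mathcal C_A$ and $s\ge T$. The functions $u^s$ with $u\in\mathcal C_A$ and $s\in[T,T+1]$ lie in one $\mathcal B^n_R$. Choose smooth, compactly supported $\eta_j$ with $|Z-\sum_jV_{j,\eta_j}|_R<\varepsilon$.

Now average $\sum_jV_{j,\eta_j}(u^s)$ against a smooth probability density in $s$ supported in $[T,T+1]$. This multiplies each $\eta_j$, $j\ge1$, by a smooth cut-off function of $t$. The result has the required form and is within $2\varepsilon$ of $Z$ on $\mathcal C_A$.

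(b) Let $Z$ be such a valuation, put $\zeta_0(t)=Z(t+I_{\{0\}})$, and let $Z'=Z-\zeta_0(\min u)$. Suppose that $u\in\mathcal B^n$ has its domain in a linear hyperplane. Then $u(\cdot/\varepsilon)$ is an $\mathrm{SL}(n)$ image of $u$, and it converges to $\min u+I_{\{0\}}$ as $\varepsilon\to0$. So $Z'$ is simple on $\mathcal B^n$, and by Proposition 7 it equals $W_\zeta$ there, with $\zeta=\partial_tF$.

For fixed $s<t$, the functions
$$rx_1+I_{[s/r,\,t/r]\times[0,r]\times[0,1]^{n-2}},\qquad r>0,$$
are $\mathrm{SL}(n)$ equivalent, and $Z'$ takes the value $F(t,r)-F(s,r)$ at them. Hence $F(t,r)=F(t,0)$. By Lemma 4, $\zeta$ is a continuous function of $t$ alone. Taking $u(x)=|x|$ in (2) shows that $\int_0^\infty t^{n-1}\zeta(t)\,dt$ converges.

Conversely, suppose that this integral converges. Let $u\in\mathcal C_A$ and $m=\min u$. By the Brunn–Minkowski inequality, $g(t)=\operatorname{vol}(\{u\le t\})^{1/n}$ is concave on $[m,\infty)$. For $2A\le a<b$,
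$$\int_{\{a<u\le b\}}\zeta(u)\,dx=n\int_a^bt^{n-1}\zeta(t)\,\Big(\frac{g(t)}{t-m}\Big)^{n-1}g'(t)\,\Big(1-\frac mt\Big)^{n-1}dt .$$
Each of the last three factors is monotone and bounded in terms of $A$ and $n$. Abel's test gives uniform convergence on $\mathcal C_A$, and Theorem B applies. The $\mathrm{SL}(n)$ invariance is clear.

(c) The first paragraph of the proof of Theorem D, with $q=0$ and $X=\mathrm{Conv}_{\rm sc}(\mathbb R^n)$, shows that $\zeta_0$ is constant and that $\zeta_j=\alpha_j(r)$ with $\alpha_j$ continuous. If $r_k\to\infty$ and $L_k>0$ are arbitrary, then $r_k|x|+I_{L_kB^n}\to I_{\{0\}}$. Hence
$$\sum_{j=1}^n\kappa_j\,\alpha_j(r_k)\,L_k^j\to0 .$$
Since the $L_k$ are arbitrary, all $\alpha_j(r_k)$ vanish for large $k$. So the $\alpha_j$ have compact support. ∎

**Sharpness of Theorem C.** Suppose that $\zeta$ is a continuous function of $t$ alone. The second mean value theorem gives $m_k(\zeta,\delta)=\delta^{-1}\max_J|\int_J\zeta|$, where $J$ runs over the subintervals of $[2^k,2^{k+1}]$.

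Let $a_k\ge0$ be any null sequence and let $0\ne\beta\in C_c((1,2))$. Choose $c_k\ge0$ so that $\zeta(t)=\sum_{k\geq 0}c_k\beta(2^{-k}t)$ satisfies
$$2^{k(n-1)}m_k(\zeta,\delta)=a_k/\delta .$$
If $\int t^{n-1}\beta(t)\,dt=0$, then $\zeta$ defines a continuous valuation by Corollary E(b). If $\beta\ge0$, it does so only when $\sum_ka_k<\infty$. So neither condition in Theorem C can be improved in terms of the numbers $m_k$.

## References

[1] A. Colesanti, M. Ludwig, F. Mussnig, *Valuations on convex functions*, Int. Math. Res. Not. (2019); arXiv:1703.06455.

[2] A. Colesanti, M. Ludwig, F. Mussnig, *Hessian valuations*, Indiana Univ. Math. J. 69 (2020); arXiv:1711.09632.

[3] A. Colesanti, M. Ludwig, F. Mussnig, *The Hadwiger theorem on convex functions, I*, Geom. Funct. Anal. 34 (2024), 1839–1898.

[4] A. Colesanti, M. Ludwig, F. Mussnig, *The Hadwiger theorem on convex functions, II: Cauchy–Kubota formulas*, arXiv:2109.09434.

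[5] A. Colesanti, M. Ludwig, F. Mussnig, *The Hadwiger theorem on convex functions, IV: The Klain approach*, Adv. Math. 413 (2023); arXiv:2201.11565.

[6] L. Cavallina, A. Colesanti, *Monotone valuations on the space of convex functions*, arXiv:1502.06729.

[7] F. Mussnig, *Valuations on log-concave functions*, arXiv:1707.06428.

[8] S. Bobkov, A. Colesanti, I. Fragalà, *Quermassintegrals of quasi-concave functions and generalized Prékopa–Leindler inequalities*, Manuscripta Math. 143 (2014).

[9] V. Milman, L. Rotem, *Mixed integrals and related inequalities*, J. Funct. Anal. 264 (2013).

[10] J. Knoerr, *Zonal valuations on convex bodies*, arXiv:2409.01897.

[11] L. Brauner, G. C. Hofstätter, O. Ortega-Moreno, *The Klain approach to zonal valuations*, arXiv:2410.18651.

[12] J. Knoerr, J. Ulivelli, *From valuations on convex bodies to convex functions*, Math. Ann. 390 (2024).

[13] R. T. Rockafellar, R. J-B. Wets, *Variational Analysis*, Springer, 1998.

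[14] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
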